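\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[The mean field equation for $4<\lambda\le5$]{Classification of Solutions of the Mean Field Equation on the Sphere for $4<\lambda\le 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $4<\lambda\le5$ every solution of $\Delta u=\lambda(1-e^u)$ on $S^2$ is even and axially symmetric, and that up to rotation there is exactly one nonzero solution. No assumption is made on $u$. This proves the conjecture of Shi, Sun, Tian and Wei on the first half of its range $4<\lambda\le6$.
\end{abstract}
\maketitle

\section{Introduction}

We study the mean field equation
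\begin{equation}\label{mf}
\Delta u=\lambda(1-e^u)\quad\text{on }S^2,
\end{equation}
where $S^2\subset\mathbb R^3$ is the unit sphere. With $\alpha=2/\lambda$, its solutions are the normalized critical points of the Moser--Trudinger functional
$$J_\alpha(u)=\frac\alpha4\int_{S^2}|\nabla u|^2d\mu+\int_{S^2}u\,d\mu-\log\int_{S^2}e^ud\mu,$$
where $d\mu$ is the area measure of total mass one.

Gui and Moradifam \cite{GM} showed that zero is the only solution for $2<\lambda\le4$. For $4<\lambda<6$ there are nonzero axially symmetric solutions (Lin \cite{Lin}; see also \cite{DET}). Shi, Sun, Tian and Wei \cite{SSTW} proved that for $4<\lambda\le 8$ a solution which is \emph{even}, meaning $u(x)=u(-x)$, is axially symmetric. They conjectured that for $4<\lambda\le6$ every solution is even, and they asked how many solutions there are. By a theorem of Sun \cite{Sun}, the endpoint $\lambda=6$ governs Bartnik's rigidity problem for the Hawking mass \cite{Bar}.

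Later work weakened the evenness assumption but did not remove it. Gui, Hang, Moradifam and Wang \cite{GHMW} obtained axial symmetry for $4<\lambda\le6$ if $u$ has an umbilical critical point, or if every great circle bisects the area of $e^ug_{S^2}$. Gui and Moradifam \cite{GM2} obtained it if the normal derivative of $u$ vanishes somewhere on every great circle. To our knowledge, no symmetry theorem without a hypothesis on $u$ was known on an explicit interval above $\lambda=4$. Our main result is such a theorem.

\begin{thm}\label{t1}
Let $4<\lambda\le5$, that is, $\frac25\le\alpha<\frac12$. Then every solution of \eqref{mf} is even and axially symmetric. Up to rotation, \eqref{mf} has exactly one nonzero solution.
\end{thm}

On a larger interval, a condition at a single point is enough.

\begin{thm}\label{t2}
Let $4<\lambda\le\frac{23}4$ and let $u$ be a solution of \eqref{mf}. If $u$ attains its maximum at $P$ and $\nabla u(-P)=0$, then $u$ is even and axially symmetric.
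\end{thm}

Antipodal critical points were known to give two planes of symmetry \cite{GHMW,GM2}. To pass from there to axial symmetry, those papers need a further hypothesis.

Even for axially symmetric solutions, evenness requires a proof. We give one on the whole open interval.

\begin{thm}\label{t3}
Let $4<\lambda<6$. Up to rotation, \eqref{mf} has exactly one nonzero axially symmetric solution, and it is even.
\end{thm}

The existence part is due to Lin \cite{Lin}. Uniqueness for $\lambda$ close to $6$ is discussed in \cite[Section 6]{SSTW}. We do not prove the conjecture for $5<\lambda\le6$, and so we obtain no new statement on the Hawking mass.

As in \cite{GM,SSTW,GHMW}, we compare $u$ with its image under an isometry. Those papers count the nodal domains of the difference by the sphere covering inequality. This count cannot exclude a nodal line that closes up into a loop, which is why they need extra hypotheses. We replace it by two Bochner identities for a pair of solutions (Section 3). Together with an inequality on the circle, they show that $u$ is invariant under the half-turn about a maximum point (Section 4). A solution with this symmetry turns out to have nonnegative Fourier coefficients in the longitude. The quadratic terms in the equations for the first two coefficients then have a sign, and this forces axial symmetry (Section 5). In Section 6 we apply the moving plane method to a second primitive of $e^u-1$.

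Several ingredients come from elsewhere. Contact of third order at a critical point is exploited in \cite{GHMW}, and half-turns about critical points are used on tori in \cite{GGHL}. The function $e^{-u/2}$ plays the role of the pressure in the work \cite{DHS} on Ricci flow. Fourier analysis solves the analogous problem on the circle \cite{OPS}.

\section{Preliminaries}

Solutions of \eqref{mf} are real analytic. We put
$$m=\frac\lambda2,\qquad \kappa=\lambda-2=2m-2,\qquad v=e^{-u/2},\qquad E=me^u .$$
Then
\begin{equation}\label{veq}
\Delta\log v=E-m,\qquad Ev^2=m,
\end{equation}
and the mean value of $E$ on $S^2$ is $m$.

Given $P\in S^2$, we use polar coordinates $(\theta,\varphi)$ centered at $P$ and the variable $y=\sin^2(\theta/2)\in[0,1]$. Thus $\sin^2\theta=4y(1-y)$ and
$$\Delta h=\partial_y\big(y(1-y)\partial_yh\big)+\frac{\partial_\varphi^2h}{4y(1-y)} .$$
If $h=h(y)$, then $|\nabla h|^2=y(1-y)h'^2$. The mean of $h$ with respect to $\varphi$ is written $\av h$. This operation commutes with $\Delta$.

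We quote two known results. The first is the Kazdan--Warner identity.

\begin{lem}[{\cite{KW}, \cite[Lemma 5]{SSTW}}]\label{kw}
If $\lambda>2$ and $u$ solves \eqref{mf}, then $\int_{S^2}x_ie^u=\int_{S^2}x_iu=0$ for $i=1,2,3$.
\end{lem}

The second is a consequence of Bol's inequality, transferred to $S^2$ by stereographic projection. Integrals are taken with respect to the standard area.

\begin{lem}[{\cite[Lemma 3.1]{GL}, \cite[Lemma 2]{SSTW}}]\label{bol}
Let $\lambda>2$ and let $u$ solve \eqref{mf}. Let $\Omega$ be a simply connected domain contained in a hemisphere, with $\int_\Omega2E\le8\pi$. If $\Delta\psi+2E\psi=0$ has a nonzero solution in $H^1_0(\Omega')$ for an open set $\Omega'\subset\Omega$, then $\int_{\Omega'}2E>4\pi$.
\end{lem}

The next statement is contained in the proof of \cite[Lemma 10]{SSTW}. We recall the argument.

\begin{lem}\label{small}
If $\lambda>2$ and $E\le6$ on $S^2$, then $u$ is even.
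\end{lem}

\begin{proof}
The function $w(x)=u(x)-u(-x)$ is odd, and it is orthogonal to the $x_i$ by Lemma \ref{kw}. Hence $\int|\nabla w|^2\ge12\int w^2$. By the equation, $\int|\nabla w|^2=2\int(E(x)-E(-x))w$. This is less than $12\int w^2$ unless $w\equiv0$.
\end{proof}

Finally we need a form of an inequality of Exner, Harrell and Loss \cite{EHL}. The substitution in the proof is familiar from \cite{BL}.

\begin{lem}\label{circle}
Let $S\ge0$ be Lipschitz and $\pi$-periodic. Let $V>0$ be continuous and $2\pi$-periodic, and let $0\le\gamma\le\exp\av{\log V}$. Then
$$\av{VS^2}\ge\gamma\big(\av{S^2}-\av{S'^2}\big).$$
\end{lem}

\begin{proof}
By approximation we may assume $S>0$. Put $h=1/\av{S^{-2}}$ and $\vartheta(\varphi)=h\int_0^\varphi S^{-2}$. Then $\vartheta(\varphi+\pi)=\vartheta(\varphi)+\pi$, so $Se^{i\vartheta}$ is $2\pi$-periodic with mean zero. Wirtinger's inequality gives
$$\av{S^2}\le\av{S'^2}+\av{S^2\vartheta'^2}=\av{S'^2}+h .$$
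By Jensen's inequality, $\av{VS^2}\ge\gamma\exp\av{\log S^2}\ge\gamma h$.
\end{proof}

\section{Identities for two solutions of \eqref{mf}}

In a local oriented orthonormal frame put $D=\nabla_{e_1}-i\nabla_{e_2}$ and $\bar D=\nabla_{e_1}+i\nabla_{e_2}$. We apply these covariant derivatives to components of tensors. A component has weight $k$ if it transforms like $D^kh$, for a function $h$, under rotation of the frame. For real $h$ we have $|Dh|=|\nabla h|$ and $\bar DDh=\Delta h$. On the unit sphere the Ricci identity reads
\begin{equation}\label{ricci}
\bar DDT=D\bar DT+2kT\qquad\text{for $T$ of weight $k$.}
\end{equation}

Let $u,u^*$ be two solutions with the same $\lambda$. A star marks the quantities associated with $u^*$. Define
$$\phi=\log\frac v{v^*},\quad \omega=vv^*,\quad a=D\phi,\quad s=\frac{D(\omega a)}{\omega},\quad b=\frac{D(\omega s)}\omega ,$$
and the nonnegative analytic functions
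$$A=\omega|a|^2,\qquad f=A+2m(\cosh\phi-1),\qquad \sigma=\omega|s|^2,\qquad g=\sigma+\kappa f .$$

\begin{lem}\label{bochner}
We have
\begin{align}
|\nabla f|^2&=\sigma A,& \Delta f&=\sigma-\kappa A,\label{feq}\\
|\nabla g|^2&=\sigma\,\omega|b|^2,& \Delta g&=\omega|b|^2+(E+E^*-2\kappa+2)\sigma .\label{geq}
\end{align}
\end{lem}

\begin{proof}
Put $r=D\log v$ and $q=D^2v/v=Dr+r^2$. By \eqref{veq}, $\bar Dr=E-m$ and $DE=-2rE$. So \eqref{ricci} gives
$$\bar Dq=DE+2r+2r(E-m)=-\kappa r .$$
Since $a=r-r^*$ and $D\log\omega=r+r^*$, we have $s=Da+(r+r^*)a=q-q^*$. Therefore
$$\bar Ds=-\kappa a,\qquad \omega\bar Da=\omega(E-E^*)=-2m\sinh\phi .$$
Applying $\bar D$ to $b=Ds+(r+r^*)s$ and using \eqref{ricci} again, we get
$$\bar Db=-\kappa Da+4s+(E+E^*-2m)s-\kappa(r+r^*)a=(E+E^*-2\kappa+2)s .$$
Now
\begin{align*}
Df&=D(\omega a)\bar a+\omega a\,D\bar a+2m\sinh\phi\;a=\omega s\bar a,\\
Dg&=D(\omega s)\bar s+\omega s\,D\bar s+\kappa Df=\omega b\bar s .
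\end{align*}
These give the two gradient formulas. Applying $\bar D$, with $\bar D(\omega\bar a)=\omega\bar s$ and $\bar D(\omega\bar s)=\omega\bar b$, gives the two Laplacians.
\end{proof}

The zeros of $f$ are the points where $u$ and $u^*$ have the same value and the same gradient. We call them \emph{tangencies}. Suppose $u\not\equiv u^*$. As $\Delta\phi=-2m\sinh\phi/\omega$, the Taylor series of $\phi$ at a tangency begins with a harmonic polynomial of some degree $d\ge2$, the \emph{order} of the tangency. At distance $\theta$ from that point, $f=C\theta^{2d-2}(1+O(\theta))$ with $C>0$. In particular, there are finitely many tangencies.

\begin{lem}\label{count}
Let $\lambda>2$ and $u\not\equiv u^*$. Then $\Delta\log f\ge-\kappa$ where $f>0$, and the orders $d_j$ of the tangencies satisfy
$$\sum_j(d_j-1)<\lambda-2 .$$
\end{lem}

\begin{proof}
By \eqref{feq}, $f^2(\Delta\log f+\kappa)=(f-A)(\sigma+\kappa f)$. This is nonnegative, and positive where $\phi\ne0$. Remove small discs around the tangencies, integrate, and let the discs shrink. This gives $\int\Delta\log f=-4\pi\sum(d_j-1)$, and the claim follows.
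\end{proof}

We call the rotation by $\pi$ about the axis through $P$ the \emph{half-turn about $P$}. Suppose $P$ is a critical point of $u$, and $u^*$ is the image of $u$ under this half-turn. Then $\phi$ is odd about $P$ and $\nabla\phi(P)=0$. So either $u^*\equiv u$, or $P$ is a tangency of order at least $3$.

\begin{rem}
Lemma \ref{count} gives a short proof of the uniqueness theorem of \cite{GM}. Let $2<\lambda\le4$ and let $P$ be a critical point. The half-turn about $P$ must preserve $u$, so $-P$ is critical. A reflection fixing $\pm P$ then has two tangencies, so it preserves $u$. Thus $u$ is axially symmetric about every critical point. If $u$ were nonconstant, its only critical points would be $\pm P$. It would then be strictly monotone in $x\cdot P$, contrary to Lemma \ref{kw}.
\end{rem}

\section{Symmetry about a maximum point}

For $\lambda>4$, a single tangency of order $3$ does not violate Lemma \ref{count}. The term $(E+E^*)\sigma$ in \eqref{geq} supplies what is missing.

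\begin{proposition}\label{half}
Let $4<\lambda\le5$. Suppose that a solution $u$ attains its maximum at $P$ and that $\Lambda:=E(P)\ge6$. Then $u$ is invariant under the half-turn about $P$.
\end{proposition}

\begin{proof}
Let $u^*$ be the image of $u$ under the half-turn, and suppose $u^*\not\equiv u$. Then $P$ is a tangency of order $d\ge3$. In polar coordinates at $P$, the functions $f$ and $\sigma$ are $\pi$-periodic in $\varphi$. Put
$$F=\av f,\qquad \Sigma=\av\sigma,\qquad G=\Sigma+\kappa^2F=\av g+\kappa(\kappa-1)F,\qquad \zeta=\Sigma/G .$$
The functions $F,\Sigma,G$ are analytic in $y\in[0,1]$, and $F,G>0$ on $(0,1)$. Recall that $2<\kappa\le3$.

Since $s=O(\theta^{d-2})$, we have $G(0)=0$. If $G$ vanishes to order $j_0\ge1$ at $y=0$ and to order $j_1\ge0$ at $y=1$, then $\int_0^1\Delta\log G\,dy=-j_0-j_1$. Hence
\begin{equation}\label{budget}
\int_0^1(\Delta\log G+\kappa-1)\,dy\le\kappa-2\le1 .
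\end{equation}
We will show that this integral exceeds $1$.

\smallskip
\emph{Step 1: a lower bound for $\zeta$.} By Lemma \ref{count} and the Cauchy--Schwarz inequality,
$$\Delta F+\kappa F\ge\av{|\nabla f|^2/f}\ge|\nabla F|^2/F,$$
that is, $\Delta\log F\ge-\kappa$. Since $F$ vanishes to order $d-1\ge2$ at $y=0$, integration gives $y(1-y)F'/F\ge2-\kappa y$. By \eqref{feq}, $|\nabla F|^2\le\Sigma\av A\le\Sigma F$. So for $0<y\le\frac23$ we have
$$\frac\Sigma F\ge\frac{(2-3y)^2}{y(1-y)},\qquad\text{and so}\qquad \zeta\ge\frac{(2-3y)^2}{4-3y}=1-\frac{9y(1-y)}{4-3y}.$$
Since $1-\frac32y\ge(1-y)^2$ for $y\le\frac12$, it follows that
\begin{equation}\label{zeta}
\zeta\ge1-\tfrac94y\quad\text{and}\quad\zeta\ge(1-y)^4\qquad\text{for }0<y\le\tfrac49 .
\end{equation}

\smallskip
\emph{Step 2: a differential inequality for $G$.} The function $\sigma$ is not identically zero, because $\bar Ds=-\kappa a$. By analyticity, $\sigma$ has finitely many zeros on all but finitely many of the circles $y=\mathrm{const}$. We work on these circles. Let $e_1=\partial_\theta$ and $e_2=(\sin\theta)^{-1}\partial_\varphi$, and put
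$$A_i=\av{(e_if)^2/\sigma},\qquad B_i=\av{(e_ig)^2/\sigma},\qquad i=1,2 .$$
By Lemma \ref{bochner}, $A_1+A_2=\av A\le F$ and $B_1+B_2=\av{\omega|b|^2}$. The same lemma gives
$$\Delta G+(\kappa-1)G=B_1+B_2+\av{(E+E^*)\sigma}+(\kappa-1)^2\Sigma+\kappa^2(\kappa-1)(F-\av A).$$
On the other hand, $|\nabla G|\le\sqrt{\Sigma B_1}+\kappa(\kappa-1)\sqrt{\Sigma A_1}$, so
$$|\nabla G|^2\le(\Sigma+\kappa^2F)\Big(B_1+(\kappa-1)^2\frac{\Sigma}{F}A_1\Big).$$
Divide this by $G$ and subtract it from the previous identity. Using $A_1+A_2\le F$ and $\kappa-1\ge1$, we obtain
\begin{equation}\label{main}
G\,(\Delta\log G+\kappa-1)\ge\mathcal E+\av{(E+E^*)\sigma},\qquad \mathcal E:=B_2+\frac\Sigma FA_2 .
\end{equation}
In particular, the integrand in \eqref{budget} is nonnegative.

The term $\mathcal E$ controls the angular derivative of the Lipschitz function $S=\sqrt\sigma$. Indeed $2S\,e_2S=e_2g-\kappa e_2f$, so
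\begin{equation}\label{ang}
\av{(\partial_\varphi S)^2}\le y(1-y)\big(\sqrt{B_2}+\kappa\sqrt{A_2}\big)^2\le y(1-y)\Big(1+\frac{\kappa^2F}\Sigma\Big)\mathcal E=\frac{y(1-y)}\zeta\,\mathcal E .
\end{equation}

\smallskip
\emph{Step 3: the geometric mean of $E$.} Since $E\le\Lambda$, we have $\Delta\log E=2m-2E\ge4-2\Lambda$. Averaging in $\varphi$ and integrating twice from $y=0$ gives
$$\exp\av{\log E}=\exp\av{\log E^*}\ge\gamma(y):=\Lambda(1-y)^{2\Lambda-4}.$$
By Lemma \ref{circle} and \eqref{ang},
\begin{equation}\label{gm}
\av{(E+E^*)\sigma}\ge2\gamma\Sigma-\frac{2\gamma\,y(1-y)}\zeta\,\mathcal E .
\end{equation}
We have $y(1-y)^n\le1/(en)$ for $n>0$. Since $\Lambda\ge6$, it follows from \eqref{zeta} that for $0<y\le\frac49$,
$$2\gamma\,y(1-y)\le\frac{2\Lambda}{e(2\Lambda-7)}(1-y)^4\le\frac{12}{5e}\,\zeta<\zeta .$$
So \eqref{main} and \eqref{gm} give $\Delta\log G+\kappa-1\ge2\gamma\zeta$ on $(0,\frac49]$.

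\smallskip
\emph{Step 4: conclusion.} We use \eqref{zeta} and the fact that $1-\frac94y<0$ for $y>\frac49$. The integral in \eqref{budget} is then at least
$$2\int_0^1\Lambda(1-y)^{2\Lambda-4}\big(1-\tfrac94y\big)\,dy=\frac{4\Lambda^2-\frac{17}2\Lambda}{4\Lambda^2-10\Lambda+6}.$$
This is larger than $1$ for $\Lambda>4$, which contradicts \eqref{budget}.
\end{proof}

\section{Solutions with antipodal critical points}

In this section the polar coordinates are centered at $P=(0,0,1)$. The symmetry in the first sentence of the next lemma is known \cite{GHMW,GM2}. The positivity is the point of the lemma.

\begin{lem}\label{pos}
Let $4<\lambda\le6$ and let $\pm P$ be critical points of a solution $u$. After a rotation about the $x_3$ axis, $u$ is even in $x_1$ and in $x_2$. Moreover, either $u$ is independent of $\varphi$, or the rotation can be chosen so that
\begin{equation}\label{fourier}
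E=\sum_{j\in\mathbb Z}E_j(y)e^{2ij\varphi},\qquad E_j=E_{-j}\ge0,
\end{equation}
with $E_1>0$ on $(0,1)$.
\end{lem}

\begin{proof}
If the half-turn about $P$ did not preserve $u$, both $P$ and $-P$ would be tangencies of order at least $3$. This contradicts Lemma \ref{count}. Now choose the $x_1$ and $x_2$ axes along eigenvectors of $\nabla^2u(P)$, and let $u^*(x)=u(-x_1,x_2,x_3)$. Suppose $u^*\not\equiv u$. Then $\pm P$ are tangencies, and their orders are even because $\phi$ is invariant under the half-turn. The order at $P$ is at least $4$, since the Hessians agree there. This again contradicts Lemma \ref{count}. So $u$ is even in $x_1$, and hence also in $x_2$.

Suppose $\partial_\varphi u\not\equiv0$. This function solves $\Delta\psi+2E\psi=0$ and vanishes on the boundary of the lune $Q=\{x_1>0,\ x_2>0\}$. Since $\int_Q2E=\pi\lambda\le8\pi$, Lemma \ref{bol} shows that it does not change sign in $Q$. After a further rotation by $\pi/2$ if necessary, $\partial_\varphi u<0$ in $Q$. A positive solution is a first eigenfunction, so
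\begin{equation}\label{stable}
\int_Q|\nabla\eta|^2-2E\eta^2\ge0\qquad\text{for all }\eta\in H^1_0(Q).
\end{equation}

Regard $u$ as a function of $y$ and $t=\cos2\varphi$. Then $\partial_tu>0$ in $Q$. We show by induction that $\partial_t^ku\ge0$ for every $k\ge1$.

By Whitney's theorem on even functions, $u=U(x_1^2,x_2^2,x_3)$ with $U$ smooth. Hence
$$\psi_k:=(\sin2\varphi)^k\,\partial_t^ku=(x_1x_2)^k(\partial_1-\partial_2)^kU$$
is smooth on $S^2$ and vanishes on $\partial Q$. We have $\partial_\varphi^2=4((1-t^2)\partial_t^2-t\partial_t)$. Differentiating $\Delta u=\lambda-2E$ a total of $k$ times in $t$ gives
$$\Delta\psi_k-W_k\psi_k=-2(\sin2\varphi)^k\partial_t^kE,\qquad W_k=\frac{4k(k-1)}{\sin^2\theta\,\sin^22\varphi}.$$
Let $k\ge2$ and suppose the claim holds for lower orders. The difference $\partial_t^kE-E\,\partial_t^ku$ equals $E$ times a polynomial in the lower derivatives with nonnegative coefficients, so it is nonnegative. Thus $\Delta\psi_k+2E\psi_k\le W_k\psi_k$ in $Q$. Multiplying by $\eta=\max(-\psi_k,0)$ and integrating, we get
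$$\int_Q|\nabla\eta|^2-2E\eta^2\le-\int_QW_k\eta^2 .$$
By \eqref{stable}, $\eta=0$. This completes the induction.

It follows that $\partial_t^kE\ge0$ for all $k$, and that $\partial_tE>0$ in $Q$. We conclude by Jacobi's formula
$$\int_0^\pi H(\cos\chi)\cos j\chi\,d\chi=\frac1{1\cdot3\cdots(2j-1)}\int_0^\pi H^{(j)}(\cos\chi)\sin^{2j}\chi\,d\chi .\qedhere$$
\end{proof}

For a solution of the form \eqref{fourier} we put
$$\xi(y)=\int_0^yE_0,\qquad R(y)=\int_0^y(\xi(\eta)-m\eta)\,d\eta,\qquad \rho=\frac y{1-y},\qquad d\nu=\frac{E_1}\rho\,dy .$$
Since $E_1=O(y(1-y))$, both $\nu$ and $\rho^2\nu$ are finite measures on $(0,1)$. We also define
$$\cN[R]=y(1-y)R''-(1-2y)R'+R'^2+\kappa R .$$

\begin{lem}\label{loop}
Let $u$ be a solution satisfying \eqref{fourier}. If $u$ is independent of $\varphi$, then $\cN[R]=0$. If $E_1>0$ on $(0,1)$, then $\cN[R]>0$ on $(0,1)$ and
\begin{gather}
y(1-y)\frac{d\nu}{dy}\ge\int_y^1\big(1+2\xi(y)-\kappa\eta\big)\,d\nu(\eta),\label{north}\\
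\int_0^1\rho^2\big(1-\kappa(1-y)\big)\,d\nu\le0 .\label{south}
\end{gather}
\end{lem}

\begin{proof}
Let $\tau=\log\rho$, $\partial=\partial_\tau-\frac i2\partial_\varphi$ and $\bar\partial=\partial_\tau+\frac i2\partial_\varphi$. Then $\partial\bar\partial=y(1-y)\Delta$. Put
$$M=y(1-y)E,\qquad \Xi=\partial\log v+my,\qquad \Theta=\partial\Xi+\Xi^2-\Xi .$$
By \eqref{veq}, $\bar\partial\Xi=M$ and $\partial M=(1+\kappa y-2\Xi)M$. Hence $\bar\partial\Theta=\kappa yM$. The functions $\Xi$ and $\Theta$ are bounded and tend to $0$ as $y\to0$.

Denote the coefficient of $e^{2ij\varphi}$ by a subscript $j$. On this coefficient, $\bar\partial$ acts as $\partial_\tau-j$ and $\partial$ acts as $\partial_\tau+j$. Solving $\bar\partial\Xi=M$ gives $\Xi_0=\xi$ and, for $j\ge1$,
$$\Xi_j=-\rho^j\int_y^1\rho^{-j}E_j\le0,\qquad \Xi_{-j}=\rho^{-j}\int_0^y\rho^jE_j\ge0 .$$
In the same way,
$$\Theta_0=\kappa\int_0^y\eta E_0(\eta)\,d\eta,\qquad\Theta_1=-\kappa\rho\int_y^1\eta\,d\nu(\eta).$$
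From the definition of $\Theta$ we also have $\Theta_j=M_j+(2j-1)\Xi_j+\sum_k\Xi_k\Xi_{j-k}$.

For $j=0$ this reads
$$y(1-y)E_0-\xi(1-\xi)-\kappa\int_0^y\eta E_0\,d\eta=-2\sum_{k\ge1}\Xi_k\Xi_{-k}.$$
Substitute $E_0=R''+m$, $\xi=R'+my$ and $\int_0^y\eta E_0=yR'-R+\frac m2y^2$. The left side becomes $\cN[R]$, which proves the statements about $\cN[R]$.

For $j=1$ it reads
$$M_1+(1+2\xi)\Xi_1-\Theta_1=-2\sum_{k\ge1}\Xi_{-k}\Xi_{k+1}\ge0 .$$
Dividing by $\rho$ gives \eqref{north}. Letting $y\to0$ in \eqref{north} gives $\int_0^1(1-\kappa y)\rho^{-1}E_1\,dy\le0$. The same inequality for $u(x_1,x_2,-x_3)$ is \eqref{south}.
\end{proof}

\begin{proposition}\label{axial}
Let $4<\lambda\le\frac{23}4$. If a solution $u$ attains its maximum at $P$ and $\nabla u(-P)=0$, then $u$ is independent of $\varphi$.
\end{proposition}

\begin{proof}
Suppose not. Then Lemmas \ref{pos} and \ref{loop} apply with $E_1>0$, and $\Lambda=E(P)>m$.

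We first show that
\begin{equation}\label{Rpos}
R\ge0\quad\text{on }[0,2/m].
\end{equation}
Put $J_0=\frac m2y^2-y$, which is negative on $(0,2/m)$, and $J=R+J_0$. Then $J(0)=0$ and $J''=E_0>0$. Also
$$\cN[R]=y(1-y)J''+(1-\kappa y)J'+J'^2+\kappa J,$$
and this expression vanishes when $J$ is replaced by $J_0$. Suppose $R(y_1)<0$ for some $y_1<2/m$. Then $J(y_1)<0$, so $J<0$ on $(0,y_1]$ by convexity. Hence $h=J/J_0$ is positive on $[0,y_1]$, and
$$h(0)=1,\qquad h'(0)=-\tfrac12(\Lambda-m)<0,\qquad h(y_1)>1 .$$
So $h$ has an interior minimum, with value in $(0,1)$. At that point
$$\cN[R]=y(1-y)h''J_0-h(1-h)J_0'^2\le0,$$
contrary to Lemma \ref{loop}. This proves \eqref{Rpos}. Note that $2/m>\frac23$.

Next integrate \eqref{north} over $0<y<\frac23$. Fubini's theorem and $\int_0^y\xi=R+\frac m2y^2$ give $\int_0^1T\,d\nu\le0$, where
$$T(y)=\begin{cases}2R(y)+(3-m)y^2,& y<\frac23,\\[2pt] 2R(\frac23)+\frac23\big(1+\frac23m-\kappa y\big),& y>\frac23 .\end{cases}$$
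Put $\ell=\frac14(15y-11)$. Since $m\le\frac{23}8$, we have $1-\kappa(1-y)\ge\ell$. By \eqref{Rpos} we also have $T\ge\frac18y^2$ for $y<\frac23$, and $T\ge\frac19-\frac23\ell$ for $y>\frac23$. Adding $\frac1{30}$ times \eqref{south}, we obtain
$$\int_0^1\Big(T+\frac{\rho^2\ell}{30}\Big)d\nu\le0 .$$
We claim that the integrand is positive, which is a contradiction.

For $y<\frac23$ this follows from
$$-\frac\ell{(1-y)^2}=\frac{15}{4(1-y)}-\frac1{(1-y)^2}\le\frac{225}{64}<\frac{30}8 .$$
For $y>\frac23$ we need $\ell(20-\rho^2)<\frac{10}3$. The function $\ell$ increases with $\rho$, and it equals $0,\frac14,\frac38$ at $\rho=\frac{11}4,4,5$. So the product is nonpositive unless $\frac{11}4<\rho<\sqrt{20}$. It is at most $\frac14(20-\frac{121}{16})=\frac{199}{64}$ for $\frac{11}4<\rho\le4$, and at most $\frac38\cdot4$ for $4<\rho<\sqrt{20}$. Both numbers are less than $\frac{10}3$.
\end{proof}

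\section{Axially symmetric solutions}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $u=u(y)$ be a nonzero solution, and define $R$ as in Section 5. Then $\cN[R]=0$ and
\begin{equation}\label{Rfacts}
R''=E-m,\qquad R'=-\tfrac12y(1-y)u',\qquad R'''=-\frac{2ER'}{y(1-y)} .
\end{equation}
We have $R(0)=R'(0)=R'(1)=0$, and $R(1)=0$ by Lemma \ref{kw}.

\smallskip
\emph{The shape of $R$.} The zeros of $u'$ in $(0,1)$ are simple, since $u'=u''=0$ at a point would give $u\equiv0$. The function $\partial_\theta u\,\sin\varphi$ is a rotational derivative of $u$, so it solves $\Delta\psi+2E\psi=0$. Each of its nodal domains is simply connected and lies in a hemisphere. By Lemma \ref{bol}, the integral of $2E$ over each of them exceeds $4\pi$. Since $\int_{S^2}2E=4\pi\lambda<24\pi$, there are fewer than six of them. So $R'$ has at most one zero in $(0,1)$, and by Rolle's theorem it has exactly one, say $y_0$. Thus $R$ has no zero in $(0,1)$. Integrating $\cN[R]=0$ gives
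$$\int_0^1R'^2=(4-\kappa)\int_0^1R ,$$
so $R>0$. Consequently $R'>0$ and $R'''<0$ on $(0,y_0)$.

For $0<d<1$ put $c=\frac12(1-d)$. Let $\cN_d$ be the operator $\cN$ with $y$ replaced by $y+d$ in its coefficients. We claim that
\begin{equation}\label{shift}
\cN_d[R]=2d\,\big((c-y)R''+R'\big)>0\qquad\text{for }0\le y<c\le y_0 .
\end{equation}
The equality follows by subtracting $\cN[R]=0$. The bracket has derivative $(c-y)R'''<0$, and it equals $R'(c)\ge0$ at $y=c$. This proves \eqref{shift}.

\smallskip
\emph{Evenness.} After exchanging the poles if necessary, $y_0\le\frac12$. Suppose $y_0<\frac12$. For $0<c\le y_0$, the function $R(2c-y)$ is annihilated by $\cN_d$, where $d=1-2c>0$. Put $w_c(y)=R(2c-y)-R(y)$. By \eqref{shift}, $w_c$ is a supersolution of a nondegenerate linear second order equation on $[0,c]$. Moreover $w_c(0)>0$ and $w_c(c)=0$.

Consider the set of $c\in(0,y_0]$ for which $w_c\ge0$ on $[0,c]$. It contains all small $c$, and it is closed. For $c$ in this set, the strong maximum principle and Hopf's lemma give $w_c>0$ on $[0,c)$ and $w_c'(c)<0$. So the set is also open, and therefore it contains $y_0$. But $w_{y_0}'(y_0)=-2R'(y_0)=0$, a contradiction.

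Hence $y_0=\frac12$ and $u'(\frac12)=0$. Uniqueness for the ordinary differential equation gives $u(y)=u(1-y)$, that is, $u$ is even.

\smallskip
\emph{Uniqueness.} Let $u_1,u_2$ be distinct nonzero solutions depending only on $y$, with associated functions $R_1,R_2$. A solution is determined by its value at $y=0$. So we may assume $u_1(0)>u_2(0)$, and then $R_1''(0)>R_2''(0)>0$. Both $R_i$ increase on $[0,\frac12]$ and are symmetric about $\frac12$.

Suppose that $R_1-R_2$ has a first zero $y_1\in(0,\frac12]$. Let $d>0$ be the maximum of $R_2^{-1}-R_1^{-1}$ on $[0,R_1(y_1)]$. It is attained at an interior value $R_1(y)$. At this point $y$, the function $R_2(\cdot+d)-R_1$ has a local minimum equal to zero. Also $y+d<\frac12$, so $y<\frac12(1-d)$. By \eqref{shift},
$$0=\cN_d[R_2(\cdot+d)](y)\ge\cN_d[R_1](y)>0,$$
which is absurd. Hence $R_2<R_1$ on $(0,1)$.

The quotient $h=R_2/R_1$ extends smoothly to $[0,1]$. By \eqref{Rfacts}, $R_i'''(0)=-2me^{u_i(0)}R_i''(0)$, which gives $h'(0)>0$. By symmetry, $h$ attains its maximum $h_0\in(0,1)$ at an interior point. Now
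$$\cN[h_0R_1]=-h_0(1-h_0)R_1'^2\le0 .$$
So $h_0R_1-R_2$ is a nonnegative supersolution of a linear equation, and it has an interior zero. By the strong maximum principle it vanishes identically. Then $\cN[h_0R_1]=0$, so $R_1'\equiv0$, a contradiction.

Existence is proved in \cite{Lin}; see also \cite[Section 6]{SSTW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Proposition \ref{axial}, $u$ is axially symmetric. By Theorem \ref{t3}, it is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $P$ be a maximum point of a solution $u$. If $E(P)\le6$, then $u$ is even by Lemma \ref{small}. If $E(P)>6$, then $u$ is invariant under the half-turn about $P$ by Proposition \ref{half}. In both cases $\nabla u(-P)=0$. So $u$ is even and axially symmetric by Theorem \ref{t2}. The number of solutions is given by Theorem \ref{t3}.
\end{proof}

\section{A final remark}

The restriction $\lambda\le5$ enters only through Proposition \ref{half}. Any proof that the antipode of a maximum point is critical would extend Theorem \ref{t1} to $\lambda\le\frac{23}4$.

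We indicate, without proof, where the loss occurs. The first inequality in \eqref{budget} holds for every $\lambda>4$, with right side $\lambda-4$. If $E$ concentrates at $P$ like a standard bubble, the left side should be at least $2-o(1)$, which corresponds to $\lambda=6$. In Step 3 we estimated the geometric mean of $E$ using only $E\le\Lambda$, and this captures half of that amount. A sharper lower bound for $E$ near its maximum would therefore enlarge the interval. One should not expect axial symmetry beyond $\lambda=6$, in view of the solutions concentrating at the vertices of an equilateral triangle discussed by Gui and Hu \cite{GH}.

\end{document}
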